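\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CDL}{\mathsf{CDL}}
\newcommand{\PDL}{\mathsf{PDL}}
\newcommand{\so}{1_\sigma}
\newcommand{\po}{1_\pi}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\At}{\mathit{At}}
\newcommand{\UC}{\mathit{UC}}
\newcommand{\dia}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\begin{document}

\title{Completeness and Complexity of\\ Associative Concurrent Dynamic Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We determine the equational theory of union-closed multirelations in
  the full signature of concurrent dynamic algebra: choice, sequential
  and concurrent composition, Kleene star and antidomain. These
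  multirelations form a quotient of Peleg's model; over a finite set it
  is the greatest associative one. We add six laws to the axioms of
  Furusawa and Struth and lift their restriction on star induction. The
  resulting system is complete once it is supplemented either by an
  auxiliary meet operation or by a separability axiom in the original
  signature. The theory has the finite model property and is
  PSPACE-complete, like that of Kleene algebra. It becomes
  EXPTIME-complete if atomic programs may be declared sequential. All
  this persists under assumptions of the form $g=0$.
\end{abstract}

\section{Introduction}\label{S:intro}

Peleg's concurrent dynamic logic ($\CDL$)~\cite{Peleg} equips the
programs of propositional dynamic logic ($\PDL$) with an operation that
starts two computations from one state. A program then relates a state
to the sets of states in which its threads may end; it denotes a
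\emph{multirelation}. Parikh's game logic~\cite{Parikh} has a similar
semantics.

For sequential programs, the passage from logic to algebra rests on two
completeness theorems. Kozen~\cite{Kozen} has shown that the axioms of
Kleene algebra prove all valid equations between regular programs.
Pratt~\cite{PrattDA} has shown that separable dynamic algebras have the
same equations as Kripke structures. Program equivalence can therefore
be established by calculation, and it can be decided.

Furusawa and Struth~\cite{FS} have introduced concurrent dynamic
algebras to obtain such a calculus for $\CDL$. They prove that their
axioms hold for multirelations and imply those of the logic.
Completeness and decidability are not addressed. Sequential composition
is not associative in their model, and in their conclusion they propose
adapting the algebra to \emph{union-closed} multirelations, where it is.
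Associativity in this class is proved in~\cite{FKST}, and many further
laws of multirelations appear in~\cite{Taming,FGS}. To our knowledge, no
completeness theorem for equations between iterative programs has been
published for this class.

The closest results concern either formulas or programs without
iteration. Peleg and Goldblatt~\cite{Peleg,Goldblatt} axiomatise the
valid formulas of variants of $\CDL$. These formulas see only the
up-closure of a multirelation, so they do not determine program
equality. Van Benthem, Bezhanishvili and Enqvist~\cite{IPDL} axiomatise
a dynamic logic with finer, instantial modalities. Our derivatives in
Section~\ref{S:model} are their modalities with one instance. Mere
decidability of our problem could presumably be extracted from their
work, but their calculus derives formulas, not program equations.
Goranko and Venema~\cite{Goranko,Venema} prove completeness for the
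algebra of games without iteration.

We prove counterparts of the theorems of Kozen and Pratt for
union-closed multirelations, and determine the complexity of their
equational theory. The individual results are these.
\begin{itemize}
\item Union closure is a homomorphism for all operations of concurrent
  dynamic algebra. Over a finite set it identifies exactly those
  multirelations that associativity forces to be equal
  (Section~\ref{S:model}).
\item Finitely many equations and one induction rule, which use meet as
  an auxiliary operation, prove every valid equation of concurrent
  dynamic algebra (Theorem~\ref{T:meet}). With a residual, equations
  alone suffice (Corollary~\ref{C:variety}).
\item Without meets, the same axioms prove every valid equation between
  down-closures of programs. Together with a separability axiom they
  prove all valid equations (Theorems~\ref{T:down} and~\ref{T:main}).
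\item Validity is PSPACE-complete. It is EXPTIME-complete if variables
  may be restricted to ordinary relations, as Peleg's atomic programs
  are (Theorem~\ref{T:complexity}).
\end{itemize}
The completeness theorems cover such restrictions, too, and all three
kinds of result allow assumptions $g=0$. These can express any finite
set of global $\CDL$ hypotheses.

Several techniques are borrowed. Models built from the atoms of a finite
boolean algebra go back to Kozen and Parikh~\cite{KP,Parikh}.
Intersections serve as induction invariants in the work of Das, Doumane
and Pous~\cite{DDP}. The paths of Section~\ref{S:sep} adapt the guarded
strings of Kozen and Smith~\cite{KS}. The main new ingredients are a
finite description of the ways in which a program covers \emph{all}
endpoints of a computation tree, and an algebraic chain rule that turns
concurrent programs into regular expressions. Appendix~1 collects the
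axioms; Appendix~2 contains the routine calculations.

\section{Union-Closed Multirelations}\label{S:model}

Let $M(X)$ be the set of multirelations $R\subseteq X\times 2^X$. If
$(m,A)\in R$, we call $A$ an \emph{output} of $m$. The operations
of~\cite{FS} are union and
\begin{align*}
  R\cdot S&=\{(m,\textstyle\bigcup_{n\in B}f(n))\mid (m,B)\in R
   \text{ and }(n,f(n))\in S\text{ for all }n\in B\},\\
  R\|S&=\{(m,A\cup B)\mid (m,A)\in R\text{ and }(m,B)\in S\},\\
  a(R)&=\{(m,\{m\})\mid m\text{ has no output under }R\}.
\end{align*}
The constants are $\emptyset$, $\so=\{(m,\{m\})\mid m\in X\}$ and
$\po=\{(m,\emptyset)\mid m\in X\}$. The star of $R$ is the least
fixpoint of $Y\mapsto\so\cup R\cdot Y$. We identify subsets of $\so$
with subsets of $X$.

The \emph{union closure} $\cl R$ relates $m$ to the union of every
nonempty family of outputs of $m$ under $R$. We say that $R$
\emph{generates} $\cl R$. The fixpoints of $\cl$ are the
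\emph{union-closed} multirelations. They form a complete lattice
$\UC(X)$ in which meet is intersection and join is
$R+S=\cl(R\cup S)$.

For $Q\subseteq X$ define the \emph{diamond} and the \emph{derivative}
\begin{align*}
  \dia{R}Q&=\{m\mid (m,A)\in R\text{ for some }A\subseteq Q\},\\
  D(R,Q)&=\{(m,n)\mid (m,A)\in R\text{ for some }A\text{ with }n\in A\subseteq Q\}.
\end{align*}
The derivative is an ordinary relation. It follows one thread of a
computation all of whose threads end in $Q$. We write $;$ for relational
composition.

\begin{lemma}\label{L:obs}
  Let $R,S\in M(X)$.
  \begin{enumerate}
  \item $\cl R=\cl S$ if and only if $\dia{R}Q=\dia{S}Q$ and
    $D(R,Q)=D(S,Q)$ for all $Q$.
  \item Diamonds and derivatives preserve arbitrary unions in $R$.
  \item $\dia{R\cdot S}Q=\dia{R}\dia{S}Q$ and
    $D(R\cdot S,Q)=D(R,\dia{S}Q);D(S,Q)$.
  \item $\dia{R\|S}Q=\dia{R}Q\cap\dia{S}Q$, and $D(R\|S,Q)$ is the
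    restriction of $D(R,Q)\cup D(S,Q)$ to sources in this set.
  \end{enumerate}
\end{lemma}

\begin{proposition}\label{P:hom}
  The set $\UC(X)$ contains the constants and is closed under $\cdot$,
  $\|$ and $a$. Define its star as the union closure of the star of
  $M(X)$.
  \begin{enumerate}
  \item The map $\cl:M(X)\to\UC(X)$ is a homomorphism for all
    operations.
  \item In $\UC(X)$, sequential composition is associative and preserves
    all joins in its first argument.
  \item In $\UC(X)$, $R^\ast\cdot S$ is the least fixpoint of
    $Y\mapsto S+R\cdot Y$.
  \end{enumerate}
\end{proposition}
Both statements are proved in Appendix~2. Associativity is known
from~\cite{FS,FKST}. Over finite sets, no smaller identification
achieves it.

\begin{proposition}
  Let $X$ be finite. The kernel of $\cl$ is the least congruence on
  $M(X)$ modulo which sequential composition is associative.
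\end{proposition}
\begin{proof}
  If $|X|\le 1$, then $\cl$ is the identity. Otherwise let $\equiv$ be
  such a congruence. For $m\in X$ choose $n\neq m$ and put
  $P=\{(m,\{m,n\})\}$ and $Q=\{(m,\{m\}),(n,\{m\})\}$. Then
  $(P\cdot Q)\cdot R$ and $P\cdot(Q\cdot R)$ are the restrictions of $R$
  and $R\|R$ to the source $m$. Taking the union over all $m$ gives
  $R\equiv R\|R$. Finitely many such squarings lead from $R$ to $\cl R$.
\end{proof}

\section{Axioms for Union-Closed Multirelations}\label{S:axioms}

We often write $xy$ for $x\cdot y$, which binds more tightly than $\|$,
which binds more tightly than $+$. We abbreviate
\[
  d(x)=a(a(x)),\qquad \dia{x}p=d(xp),\qquad \iota=\so+\po.
\]
Elements $d(x)$ are called \emph{tests}. In $\UC(X)$ the tests are the
subsets of $X$, the two notions of diamond agree, and $R\iota$ is the
down-closure of $R$.

An \emph{associative concurrent dynamic algebra} (\emph{acd-algebra}) is
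an ap-bi-Kleene algebra in the sense of~\cite{FS} which satisfies
\begin{gather*}
  x(yz)=(xy)z,\qquad x\|x=x,\qquad (x\|y)z=xz\|yz,\\
  x(y\|z)\le xy\|xz,\qquad \po x=\po,\qquad x\po=d(x)\po
\end{gather*}
and the \emph{star induction} axiom $z+xy\le y\Rightarrow x^\ast z\le y$
for all $z$, not only for tests. An \emph{acd-lattice} is an acd-algebra
in which any two elements have a meet $x\sqcap y$. No law links meets
with the compositions. An acd-algebra is \emph{separable} if
\[
  (xp\iota\le yp\iota\text{ for all tests }p)\ \Rightarrow\ x\le y.
\]

We use the following facts about ap-bi-Kleene algebras
from~\cite[Sections~8--11]{FS} without further mention. The tests form a
boolean algebra with operations $+$, $\cdot$ and $a$. For every test
$p$,
\begin{gather*}
  d(x)x=x,\qquad d(0)=0,\qquad d(\po)=\so,\qquad d(x+y)=d(x)+d(y),\\
  d(xy)=d(x\,d(y)),\qquad d(px)=p\,d(x),\qquad d(x\|y)=d(x)d(y).
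\end{gather*}
Diamonds turn $+$, $\cdot$ and $\|$ into join, composition and meet, and
$\dia{x^\ast}p$ is the least test $q$ with $p+\dia{x}q\le q$.

\begin{lemma}\label{L:basic}
  In every acd-algebra, $x\|y\le x+y$, and $px\|y=p(x\|y)$ for each test
  $p$.
\end{lemma}

\begin{theorem}\label{T:sound}
  For each set $X$, the algebra $\UC(X)$ is a separable acd-lattice.
\end{theorem}
The proofs are in Appendix~2.

\emph{Terms} are built from variables by $+,\cdot,\|,{}^\ast,a,0,\so$
and $\po$. They never contain meets. An \emph{assumption} $H$ consists
of an equation $g=0$ and a set of variables, which are called
\emph{sequential}. Several equations $g_i=0$ can be summed into one, and
an inequality $p\le q$ between tests can be written $p\,a(q)=0$.

A \emph{model of $H$} is a valuation in some $\UC(X)$ under which $g$ is
empty and each sequential variable is generated by pairs $(m,\{n\})$,
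that is, by an ordinary relation. A valuation in an acd-algebra $K$
\emph{satisfies $H$} if $g=0$ and, for each sequential $x$,
\[
  x0=0\qquad\text{and}\qquad x(y+z)=xy+xz\quad\text{for all }y,z\in K.
\]
These two laws hold in $M(X)$ if all outputs of $x$ are singletons. By
Proposition~\ref{P:hom}, models of $H$ therefore satisfy $H$. The plain
equational theory is the case where $g$ is $0$ and no variable is
sequential.

\begin{example}\label{E:meet}
  We derive $x^\ast y\le t$ for $t=(y+x(y+x))^\ast$. Put $t'=(y+x)t$.
  Then $y\le t$, $y\le t'$, $xt'\le t$ and $xt\le t'$. Hence
  $y+x(t\sqcap t')\le t\sqcap t'$, and star induction applies.\qed
\end{example}

\section{Finite Models from Atoms}\label{S:atoms}

Fix a nontrivial acd-algebra $K$, a valuation in $K$ that satisfies $H$,
and a finite set $\Theta$ of terms with $g\in\Theta$. In calculations, a
term stands for its value in $K$. We construct finite models of $H$ that
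agree with $K$ on the tests relevant to $\Theta$.

Each occurrence $v$ of a subterm in a member of $\Theta$ has a
\emph{continuation} $c_v$, a term that describes what remains to be done
after $v$. If $v$ is the whole term or the argument of an $a$, then
$c_v=\so$. The other cases are
\[
  \begin{array}{ll}
    c_{v_1}=c_{v_2}=c_v&\text{if }v=v_1+v_2\text{ or }v=v_1\|v_2,\\
    c_{v_1}=v_2\cdot c_v,\quad c_{v_2}=c_v&\text{if }v=v_1\cdot v_2,\\
    c_{v_1}=v\cdot c_v&\text{if }v=v_1^\ast.
  \end{array}
\]
Thus $c_v$ is either $\so$ or has the form $v^+\cdot c_{v^+}$ for an
occurrence $v^+$. Define the tests
\[
  r_v=d(c_v),\qquad q_v=d(v\,c_v),
\]
so that $q_v=\dia{v}r_v$, and let $\Phi$ be the set of these terms.
Their values generate a finite boolean algebra. Let $\At$ be its set of
atoms and $|p|$ the set of atoms below $p$.

For a variable $x$, an \emph{$x$-edge} is a pair
$(\alpha,A)\in\At\times2^{\At}$ such that
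$\alpha\cdot\dia{x}\sum A\neq0$ and, if $x$ is sequential, $A$ is a
singleton. Let $M$ be the valuation in $\UC(\At)$ in which each $x$ is
generated by the $x$-edges. We write $e^M$ for the value of a term $e$.

\begin{lemma}\label{L:truth}
  For all occurrences $v$ and all $A\subseteq\At$,
  \begin{enumerate}
  \item $\dia{v}\sum A\le\sum\dia{v^M}A$,
  \item $\dia{v^M}|r_v|=|q_v|$.
  \end{enumerate}
  Consequently $p^M=|p|$ for all $p\in\Phi$. In particular,
  $d(e)^M=|d(e)|$ if $e\in\Theta$ or $a(e)$ occurs in $\Theta$.
\end{lemma}
\begin{proof}
  We use induction on $v$. The inclusion $\supseteq$ in (2) is the case
  $A=|r_v|$ of (1).

  Let $v$ be a variable $x$. If $\alpha\cdot\dia{x}\sum A\neq0$, then
  $(\alpha,A')$ is an edge for some $A'\subseteq A$. For sequential $x$
  this uses $\dia{x}\sum A=\sum_{\beta\in A}\dia{x}\beta$. This proves
  (1). If $(\alpha,A)$ is an edge with $A\subseteq|r_v|$, then
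  $\alpha q_v\neq0$, hence $\alpha\le q_v$. This proves (2).

  The constants and the operations $+$, $\cdot$ and $\|$ follow from the
  diamond laws, which hold in both $K$ and $\UC(\At)$. If $v=a(v_1)$,
  then (2) for $v_1$ says that $v^M=|a(v_1)|$, which gives both claims.

  Let $v=v_1^\ast$ and $Z=\dia{v^M}A$. By (1) for $v_1$ we have
  $\sum A+\dia{v_1}\sum Z\le\sum Z$, whence (1). Moreover $r_{v_1}=q_v$
  and $r_v+q_{v_1}\le q_v$. By (2) for $v_1$, therefore,
  $|r_v|\cup\dia{v_1^M}|q_v|\subseteq|q_v|$, whence (2).

  The consequence follows from (2) by induction on the length of $c_v$.
\end{proof}

The model $M$ is too coarse to tell outputs apart, so we attach trees to
it. A \emph{tree} $T$ is a finite rooted tree with the following extra
structure. Each node $n$ carries an atom $\alpha_n$ and may be
\emph{marked}. Its children are divided into finitely many, possibly
empty, \emph{groups}, each labelled by a variable. If a group of $n$ has
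label $x$ and $A$ is the set of atoms of its members, then
$(\alpha_n,A)$ must be an $x$-edge. If $x$ is sequential, the group must
have exactly one member.

The valuation $M_T$ lives on the disjoint union of $\At$ and the nodes
of $T$. It generates $x$ from the $x$-edges, the pairs $(n,A)$ for which
$(\alpha_n,A)$ is an $x$-edge, and the pairs $(n,B)$ for which $B$ is an
$x$-labelled group of $n$. Marks play no part in it. We write $e^T$ for
the value of $e$ in $M_T$. Let $\rho$ fix the atoms and send each node
$n$ to $\alpha_n$.

\begin{lemma}\label{L:tree}
  Let $T$ be a tree and $e$ a term.
  \begin{enumerate}
  \item $\dia{e^T}\rho^{-1}A=\rho^{-1}\dia{e^M}A$ for all
    $A\subseteq\At$. Hence $p^T=\rho^{-1}|p|$ for $p\in\Phi$, and $M_T$
    is a finite model of $H$.
  \item Under $e^T$, an atom has the same outputs as under $e^M$. A node
    has the same outputs as under $e^{T'}$, where $T'$ is its subtree.
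  \item If $T'$ arises from $T$ by attaching groups to the root, then
    $e^T\subseteq e^{T'}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  All three are inductions on $e$, in which stars are finite iterations.
  For (1), the map $\rho$ sends the generating outputs of a point onto
  those of its atom. The induction steps are Lemma~\ref{L:obs} and, for
  $a$, the case $A=\At$. Since $|d(g)|=\emptyset$, we get
  $g^T=\emptyset$. For (2), all operations commute with restriction to a
  subset that contains the outputs of its own elements. For (3), all
  operations except $a$ are isotone, and the value of $a(e)$ at a point
  depends only on its atom, by (1).
\end{proof}

\section{Completeness with Meets}\label{S:meet}

This section proves the first completeness theorem.

\begin{theorem}\label{T:meet}
  If $s\le t$ holds in all finite models of $H$, then it holds in every
  acd-lattice under every valuation that satisfies $H$.
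\end{theorem}

The plan is to associate with each tree an element of $K$, drawn from a
finite set, that records how $t$ can cover the marked nodes. Sums of
these elements supply the invariants for all stars in $s$.

The \emph{heads} of $t$ are the term $\so$ and the terms $x\cdot c_v$,
where $v$ is an occurrence of a variable $x$ in $t$. Apply
Section~\ref{S:atoms} to an acd-lattice $K$, with $\Theta$ consisting of
$g$, $s$, $t$ and the terms $h\cdot0$ for all heads $h$. For a finite
set $G$ of terms, $\Pi G$ denotes their concurrent composition, with
$\Pi\emptyset=\po$. By idempotence, $\Pi(G\cup G')=\Pi G\|\Pi G'$.

Let $T$ be a tree with root $n$, root atom $\alpha_T$ and set $O_T$ of
marked nodes. A union-closed multirelation $R$ on the points of $M_T$ is
\emph{enabled} if $n\in\dia{R}O_T$. Put
\[
  \out_T(R)=\{m\mid (n,m)\in D(R,O_T)\}.
\]
We apply these notions to a term $e$ through $e^T$. The tree
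\emph{realises} $e$ if $(n,O_T)\in e^T$. By union closure, this means
that $e$ is enabled and $\out_T(e)=O_T$. The term $\Pi G$ is enabled
precisely if all members of $G$ are, and then $\out_T(\Pi G)$ is the
union of their $\out_T$-sets.

A group of the root is \emph{usable} for a term $x\cdot c$ if it has
label $x$ and $c$ is enabled in the subtree of each member. The term
$x\cdot c$ is \emph{idle} at $\alpha$ if
$(\alpha,\emptyset)\in(x\cdot c)^M$.

\begin{lemma}\label{L:head}~
  \begin{enumerate}
  \item The head $\so$ is enabled in $T$ if and only if the root is
    marked. Then $\out_T(\so)$ consists of the root.
  \item A term $x\cdot c$ is enabled in $T$ if and only if it is idle at
    $\alpha_T$ or has a usable group. The set $\out_T(x\cdot c)$ is the
    union of the sets $\out_{T'}(c)$, where $T'$ ranges over the
    subtrees in usable groups.
  \item If a head $h$ is idle at $\alpha$, then $\alpha\po\le h$ in $K$.
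  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (1) is clear. For (2), apply Lemma~\ref{L:obs}(3) to the
  generators of $x$ and use Lemma~\ref{L:tree}(2). The outputs of atoms
  are disjoint from $O_T$. Thus some generator inherited from $\alpha_T$
  lies in $\dia{c^T}O_T$ exactly if $x\cdot c$ is idle, and such
  generators contribute nothing to $\out_T$. For (3),
  Lemma~\ref{L:truth} gives $\alpha\le d(h0)$. Hence
  $\alpha\po\le d(h0)\po=h0\po=h0\le h$.
\end{proof}

The next lemma unfolds continuations into heads.

\begin{lemma}\label{L:expand}
  Let $C$ be a set of terms, each of which is $t\cdot\so$ or the
  continuation of an occurrence in $t$. If $T$ realises $\Pi C$, then it
  realises $\Pi G$ for some set $G$ of heads such that
  $\alpha_T\cdot\Pi G\le\Pi C$ in $K$.
\end{lemma}
\begin{proof}
  Write $\alpha=\alpha_T$. Say that $y\in K$ \emph{bounds} $R$ if either
  $R$ is not enabled, or there is a set $G$ of enabled heads with
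  \[
    \out_T(R)\subseteq\out_T(\Pi G)\qquad\text{and}\qquad
    \alpha\cdot\Pi G\le y.
  \]
  This persists when $y$ grows. If $y$ bounds $R$ and $y'$ bounds $R'$,
  then $y\|y'$ bounds $R\|R'$ and $y+y'$ bounds $R+R'$. Indeed, when
  both are enabled we take the union of the two sets of heads and use
  Lemma~\ref{L:basic}; the other cases are immediate.

  We claim for each occurrence $v$ in $t$ that, if $R\subseteq c_v^T$
  and $c_v$ bounds $R$, then $v\,c_v$ bounds $v^T\cdot R$. The proof is
  by induction on $v$. We may assume that $v^T\cdot R$ is enabled.
  \begin{itemize}
  \item If $v$ is a variable, take $G=\{v\cdot c_v\}$. If $v=\po$, take
    $G=\emptyset$. The cases $0$ and $\so$ are trivial.
  \item If $v=a(v_1)$, then $R$ is enabled, and $\alpha\le v$ by
    Lemma~\ref{L:tree}(1). The set $G$ for $R$ satisfies
    $\alpha\cdot\Pi G=v\alpha\cdot\Pi G\le v\,c_v$.
  \item The cases $+$ and $\|$ follow from right distributivity. For
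    $v=v_1v_2$, apply the claim for $v_2$ to $R$, and then that for
    $v_1$ to $v_2^T\cdot R$.
  \item If $v=v_1^\ast$, put $R_0=\emptyset$ and
    $R_{k+1}=R+v_1^T\cdot R_k$. Each $R_k$ is contained in
    $(v\,c_v)^T=c_{v_1}^T$. Since $c_v+v_1c_{v_1}\le c_{v_1}$, induction
    on $k$ shows that $c_{v_1}$ bounds $R_k$. As $M_T$ is finite,
    $v^T\cdot R=R_k$ for some $k$.
  \end{itemize}
  The head $\so$ bounds its own value. By the claim and induction on
  their length, so do all continuations in $t$, and so does $t\cdot\so$.
  Hence $\Pi C$ bounds $(\Pi C)^T$, which is the assertion.
\end{proof}

For a term $e$ and a tree $T$ define elements of $K$ by
\begin{align*}
  \chi(e,T)&=\inf\bigl(\{\alpha_T\,e\}\cup
     \{\Pi G\mid G\text{ is a set of heads and }T\text{ realises }\Pi G\}\bigr),\\
  \widehat{e}&=\sum\{\chi(e,T)\mid T\text{ realises }e\}.
\end{align*}
There are finitely many atoms and heads, so both the meet and the sum
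are finite. Clearly $\widehat e\le e$ and
$\alpha_T\chi(e,T)=\chi(e,T)$. If $e\le f$ holds in all acd-algebras,
then $\widehat e\le\widehat f$ by Theorem~\ref{T:sound}. For $C$ as in
Lemma~\ref{L:expand} and every $e$,
\begin{equation}\label{E:bound}
  T\text{ realises }\Pi C\quad\Rightarrow\quad\chi(e,T)\le\Pi C.
\end{equation}

\begin{lemma}\label{L:hat}
  For all terms $e,f$ and variables $x$,
  \begin{enumerate}
  \item $\po\le\widehat{\po}$ and $\so\le\widehat{\so}$,
  \item $\widehat e\,\|\,\widehat f\le\widehat{e\|f}$,
  \item $x\,\widehat e\le\widehat{xe}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Let $T$ be a single unmarked node with atom $\alpha$. It realises
  $\po$. Every head enabled in it is idle, so
  $\alpha\po\le\chi(\po,T)$ by Lemma~\ref{L:head}(3). If the node is
  marked instead, then $T$ realises $\so$. If it also realises $\Pi G$,
  then $G$ consists of $\so$ and idle heads, and
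  $\alpha=\alpha\po\|\so\le\Pi G$. So $\alpha\le\chi(\so,T)$. Now sum
  over all atoms.

  (2) Let $T_1$ realise $e$ and $T_2$ realise $f$. By distributivity it
  suffices to bound $y=\chi(e,T_1)\|\chi(f,T_2)$. If the root atoms
  differ, then $y=0$. Otherwise let $T$ be the disjoint union of the two
  trees with their roots identified. Mark its root if either root was
  marked. By Lemma~\ref{L:tree}(3), $T$ realises $e\|f$. Also
  $y\le\alpha_T(e\|f)$.

  Suppose that $T$ realises $\Pi G$, and let $G_i$ contain the members
  of $G$ that are enabled in $T_i$. By Lemma~\ref{L:head},
  $G=G_1\cup G_2$, and every marked node of $T_i$ other than the root
  lies in $\out_{T_i}(\Pi G_i)$. If the root of $T_i$ is marked, then
  $\so\in G$, because no other head covers the root, and so
  $\so\in G_i$. Hence $T_i$ realises $\Pi G_i$, and
  $y\le\Pi G_1\|\Pi G_2=\Pi G$. This shows $y\le\chi(e\|f,T)$.

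  (3) Let $T_1,\dots,T_k$ realise $e$, where $k\ge0$ in general and
  $k=1$ if $x$ is sequential. Put $y=\sum_i\chi(e,T_i)$. It suffices to
  show $\alpha xy\le\widehat{xe}$ for each atom $\alpha$, since
  sequential variables distribute over the finite sum $\widehat e$.

  Assume $\alpha xy\neq0$ and let $A$ be the set of root atoms of the
  $T_i$. Since $d(y)\le\sum A$, the pair $(\alpha,A)$ is an $x$-edge. So
  there is a tree $T$ with an unmarked root, root atom $\alpha$, and a
  single root group, labelled $x$, whose subtrees are $T_1,\dots,T_k$.
  It realises $xe$, and $\alpha xy\le\alpha xe$.

  Suppose that $T$ realises $\Pi G$. Let $G'=\{x\cdot c\mid c\in C\}$ be
  the set of members of $G$ for which the group is usable. By
  Lemma~\ref{L:head}, the other members are idle and cover no node.
  Therefore every $T_i$ realises $\Pi C$, and $y\le\Pi C$ by
  (\ref{E:bound}). The axiom $x(y\|z)\le xy\|xz$ now gives
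  $xy\le\Pi G'$; if $C$ is empty we use $x\po=d(x)\po\le\po$ instead.
  By Lemmas~\ref{L:basic} and~\ref{L:head}(3),
  \[
    \alpha xy\le\alpha\cdot\Pi G'=\alpha\po\|\Pi G'\le\Pi G.
  \]
  Hence $\alpha xy\le\chi(xe,T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:meet}]
  We show $v\,\widehat e\le\widehat{ve}$ for all subterms $v$ of $s$ and
  all terms $e$, by induction on $v$. The cases $0$, $\so$ and $+$ are
  immediate. Variables, $\po$ and $\|$ are handled by
  Lemma~\ref{L:hat}, together with $\po e=\po$ and
  $(v_1\|v_2)e=v_1e\|v_2e$. For a product,
  \[
    v_1v_2\,\widehat e\le v_1\,\widehat{v_2e}\le\widehat{v_1v_2e}.
  \]
  Let $v=a(v_1)$ and let $T$ realise $e$. If $\alpha_T\not\le v$, then
  $v\chi(e,T)=0$. Otherwise $T$ realises $ve$ and
  $v\chi(e,T)=\chi(ve,T)$. Tests distribute over sums, so the claim
  follows. Finally let $v=v_1^\ast$ and $f=ve$. The induction hypothesis
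  for $v_1$, applied to $f$, gives
  \[
    \widehat e+v_1\widehat f\le\widehat e+\widehat{v_1f}\le\widehat f,
  \]
  and $v\,\widehat e\le\widehat f$ by star induction.

  Consequently $s\le s\,\widehat{\so}\le\widehat{s\so}$. Each $M_T$ is a
  finite model of $H$, so every tree that realises $s\so$ realises
  $t\so$. By (\ref{E:bound}), $\widehat{s\so}\le t$.
\end{proof}

Segerberg's axiom fails for multirelations~\cite{FS}, so it cannot
replace the induction rule. Pratt's use of residuals~\cite{PrattAction}
can.

\begin{corollary}\label{C:variety}
  In the axioms of acd-lattices, replace star induction by the following
  laws for an additional operation $/$:
  \[
    (z/y)y\le z,\qquad x\le(xy+z)/y,\qquad
    x^\ast\le(x+y)^\ast,\qquad (y/y)^\ast\le y/y.
  \]
  An equation between terms holds in this finitely based variety if and
  only if it holds in all $\UC(X)$.
\end{corollary}
\begin{proof}
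  The first two laws say that $xy\le z\Leftrightarrow x\le z/y$. This
  residual exists in $\UC(X)$ by Proposition~\ref{P:hom}(2), and there
  the other two laws follow from star induction. Conversely, in the
  variety, $z+xy\le y$ implies $x^\ast\le(y/y)^\ast\le y/y$, hence
  $x^\ast z\le x^\ast y\le y$. So Theorem~\ref{T:meet} applies.
\end{proof}

\section{The Kleene Algebra of Linear Parts}\label{S:linear}

We now work without meets. The \emph{linear part} of an element $x$ of
an acd-algebra $K$ is $[x]=\po+x\iota$. Let $K^\circ$ be the set of
linear parts, and put $y^\circledast=y^\ast\iota$.

A \emph{left-handed Kleene algebra} is an idempotent semiring with a
star that satisfies $1+yy^\ast\le y^\ast$ and
$yz\le z\Rightarrow y^\ast z\le z$. We rely on the following theorem,
which goes back to Krob and Boffa; proofs are given
in~\cite{KozenSilva,DDP}. \emph{Regular expressions that denote the same
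language are equal in every left-handed Kleene algebra.}

\begin{lemma}\label{L:ka}~
  \begin{enumerate}
  \item $(K^\circ,+,\cdot,{}^\circledast)$ is a left-handed Kleene
    algebra with zero $\po$ and unit $\iota$.
  \item The map $R\mapsto D(R,X)$ is an isomorphism from $\UC(X)^\circ$
    to the Kleene algebra of relations on $X$. For $Q\subseteq X$ it
    sends $[R\cdot Q]$ to $D(R,Q)$.
  \end{enumerate}
\end{lemma}

\begin{lemma}\label{L:chain}
  In every acd-algebra, for every test $p$,
  \begin{enumerate}
  \item $[x+y]=[x]+[y]$ and $[py]=[p][y]$,
  \item $[xy]=[x\,d(y)][y]$,
  \item $[x\|y]=[d(y)][x]+[d(x)][y]$,
  \item $[x^\ast p]=[xq]^\circledast[p]$, where $q=\dia{x^\ast}p$.
  \end{enumerate}
\end{lemma}
Appendix~2 has the proofs. Law (2) is a chain rule and (3) a product
rule. By (4), a concurrent loop becomes a sequential one after its body
has been restricted to outputs from which the loop can finish.

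For $\Theta$ as in Section~\ref{S:atoms}, we assign to each occurrence
$v$ a regular expression $\partial v$. Its letters are the tests in
$\Phi$ and symbols $x_r$, for variables $x$ and $r\in\Phi$.
\[
  \partial v=
  \begin{cases}
    x_{r_v}&\text{if $v$ is a variable $x$},\\
    0&\text{if $v$ is $0$ or $\po$},\\
    q_v&\text{if $v$ is $\so$ or $a(v_1)$},\\
    \partial v_1+\partial v_2&\text{if }v=v_1+v_2,\\
    \partial v_1\cdot\partial v_2&\text{if }v=v_1\cdot v_2,\\
    q_{v_2}\cdot\partial v_1+q_{v_1}\cdot\partial v_2&\text{if }v=v_1\|v_2,\\
    (\partial v_1)^\ast\cdot r_v&\text{if }v=v_1^\ast.
  \end{cases}
\]
The number of symbols in $\partial v$ is linear in the size of $v$. We
evaluate such expressions in $K^\circ$ by $p\mapsto[p]$ and
$x_r\mapsto[xr]$. Induction on $v$ with Lemma~\ref{L:chain} yields the
following.

\begin{corollary}\label{C:partial}
  In every acd-algebra, $\partial v$ evaluates to $[v\,r_v]$. In
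  particular, $\partial e$ evaluates to $[e]$ for each $e\in\Theta$.
\end{corollary}

\section{Completeness with Separability}\label{S:sep}

Apply Section~\ref{S:atoms} to an acd-algebra $K$ and
$\Theta=\{g,s,t\}$. A \emph{step} from $\alpha$ to $\beta$ is a tuple
$(\alpha,x,A,\beta)$ such that $x$ occurs in $\Theta$, the pair
$(\alpha,A)$ is an $x$-edge, and $\beta\in A$. If $x$ is not sequential,
we also require $A=|r|$ for some $r\in\Phi$. Let $\Gamma$ be the finite
set of steps. A \emph{path} is either an atom, regarded as having length
zero, or a nonempty word over $\Gamma$ in which each step starts where
the previous one ends.

A regular expression $E$ over the letters of Section~\ref{S:linear}
denotes a set $P(E)$ of paths. A test $p$ denotes $|p|$. The letter
$x_r$ denotes the set of steps $(\alpha,x,A,\beta)$ with
$A\subseteq|r|$. Sums are unions, products compose paths with matching
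endpoints, and $P(E^\ast)$ is the closure of $\At\cup P(E)$ under
composition. The nonempty paths in $P(E)$ form a regular language.

\begin{lemma}\label{L:paths}
  If $P(E)\subseteq P(F)$, then $E\le F$ in $K^\circ$.
\end{lemma}
\begin{proof}
  The elements $[\alpha]$ are orthogonal idempotents of $K^\circ$ with
  sum $\iota$. Put
  $h(\alpha,x,A,\beta)=[\alpha][x\sum A][\beta]$. By left-handed
  completeness, $h$ extends to a homomorphism from the regular languages
  over $\Gamma$ to $K^\circ$. It suffices to prove that
  \[
    E=\sum_{\alpha\in P(E)\cap\At}[\alpha]+h(P(E)\cap\Gamma^+)
    \quad\text{in }K^\circ.
  \]
  We first record two facts about regular $L\subseteq\Gamma^+$.
  \begin{itemize}
  \item[(a)] Deleting the non-paths from $L$ does not change $h(L)$.
    They lie in finitely many languages
    $\Gamma^\ast\gamma\gamma'\Gamma^\ast$ in which $\gamma$ and
    $\gamma'$ do not match, and $h$ sends these to zero.
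  \item[(b)] $[\alpha]h(L)$ is the image of the set of words in $L$ that
    start at $\alpha$. This follows by splitting $L$ according to the
    first letter. The same holds for $h(L)[\alpha]$ and the words that
    end at $\alpha$.
  \end{itemize}
  Now use induction on $E$. Zero, tests and sums are clear. Products
  follow from distributivity, (a) and (b). If $E=y+h(L)$ with
  $y\le\iota$, then
  $E^\circledast=h(L)^\circledast=\iota+h(L^+)$, and (a) settles the
  star.

  It remains to consider $x_r$. Each step in $P(x_r)$ has image below
  $[xr]$. Conversely, for $p=\sum A$, Lemma~\ref{L:chain} gives
  \[
    [xp]=[xp][p]=\sum_{\alpha\in\At,\ \beta\in A}[\alpha][xp][\beta].
  \]
  Here $[\alpha][xp]=[\alpha xp]$ is zero unless
  $\alpha\cdot\dia{x}p\neq0$. If $x$ is not sequential, take $A=|r|$.
  Otherwise write $[xr]=\sum_{\beta\in|r|}[x\beta]$ and take
  $A=\{\beta\}$ in each summand.
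\end{proof}

\begin{proposition}\label{P:criterion}
  Each of the following statements implies the next.
  \begin{enumerate}
  \item $s\iota\le t\iota$ holds in all finite models of $H$.
  \item $|d(s)|\subseteq|d(t)|$ and
    $P(\partial s)\subseteq P(\partial t)$.
  \item $s\iota\le t\iota$ holds in $K$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Assume (1). Since $d(s\iota)=d(s)$, and likewise for $t$, the model
  $M$ gives $|d(s)|\subseteq|d(t)|$.

  Let $w$ be a path from $\alpha_0$ with steps
  $(\alpha_{i-1},x_i,A_i,\alpha_i)$ for $1\le i\le k$, where $k\ge0$.
  Build a tree $T$ with a branch $n_0,\dots,n_k$ as follows. The root
  $n_0$ has atom $\alpha_0$. The node $n_{i-1}$ has one group, labelled
  $x_i$, with one member for each atom in $A_i$. The member with atom
  $\alpha_i$ is $n_i$. There are no other groups.

  By Lemma~\ref{L:tree}(1), the relation $D(x^T,r^T)$ contains
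  $(n_{i-1},n_i)$ precisely if $x=x_i$ and $A_i\subseteq|r|$. It
  contains no other pair that ends on the branch. A test $p\in\Phi$
  holds at $n_i$ precisely if $\alpha_i\in|p|$. Thus $(n_0,n_k)$ belongs
  to the relational value of an expression $E$ if and only if
  $w\in P(E)$. By Corollary~\ref{C:partial} and Lemma~\ref{L:ka}(2), the
  values of $\partial s$ and $\partial t$ correspond to $[s]^T$ and
  $[t]^T$. The former is contained in the latter by (1). This proves
  (2).

  Assume (2). Then $d(s)\le d(t)$, and $[s]\le[t]$ by
  Lemma~\ref{L:paths} and Corollary~\ref{C:partial}. Since
  $d(x)[x]=x\po+x\iota=x\iota$ for all $x$, we obtain (3).
\end{proof}

\begin{theorem}\label{T:down}
  If $s\iota\le t\iota$ holds in all finite models of $H$, then it holds
  in every acd-algebra under every valuation that satisfies $H$.
\end{theorem}
This restates Proposition~\ref{P:criterion}. We can now combine our
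completeness results.

\begin{theorem}\label{T:main}
  For all terms $s,t$ and every assumption $H$, the following are
  equivalent.
  \begin{enumerate}
  \item $s\le t$ holds in all models of $H$.
  \item $s\le t$ holds in all finite models of $H$.
  \item $s\le t$ holds in all acd-lattices under valuations that satisfy
    $H$.
  \item $s\le t$ holds in all separable acd-algebras under valuations
    that satisfy $H$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  By Theorem~\ref{T:sound}, each of (3) and (4) implies (1), which
  implies (2). Theorem~\ref{T:meet} leads from (2) to (3). If (2) holds
  and $z$ is a fresh variable, then $s\,d(z)\iota\le t\,d(z)\iota$ holds
  in all finite models of $H$. Theorem~\ref{T:down} transfers this to
  every acd-algebra and every value of $z$. Separability then gives (4).
\end{proof}
In particular, the axioms of acd-algebras form a complete calculus when
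combined with the rule that infers $s\le t$ from
$s\,d(z)\iota\le t\,d(z)\iota$ for fresh $z$. One application of this
rule, as the last step, suffices for each inequality.

\section{The Complexity of the Equational Theory}\label{S:complexity}

A term is \emph{$H$-satisfiable} if it is nonempty in some model of $H$.
We decide this first. The exponential procedure below is Pratt's
elimination of types~\cite{PrattModels}. Polynomial models for monotone
fixpoint logics have been studied by Hausmann and Schr\"oder~\cite{HS};
we give a direct argument for our case.

\begin{lemma}\label{L:sat}
  $H$-satisfiability is in EXPTIME. If no variable is sequential, it is
  in NP.
\end{lemma}
\begin{proof}
  Given a term $e$, consider the occurrences in $\Theta=\{e,g\}$ and an
  extra symbol $\top$. Put $v^+=\top$ if $c_v=\so$, and $q_\top=\so$. In
  a model, say that $v$ \emph{holds} at a point if $q_v$ does. This
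  relation is the least one closed under the following rules.
  \begin{itemize}
  \item $\top$ and all occurrences of $\po$ hold.
  \item An occurrence $v$ of $\so$ holds if $v^+$ does.
  \item $v=a(v_1)$ holds if $v^+$ does and the point has no
    $v_1$-output.
  \item $v_1+v_2$ holds if one of $v_1,v_2$ does, $v_1\|v_2$ if both do,
    and $v_1v_2$ if $v_1$ does.
  \item $v=v_1^\ast$ holds if $v^+$ or $v_1$ does.
  \item An occurrence $v$ of a variable $x$ holds if $v^+$ holds
    throughout some $x$-output.
  \end{itemize}
  Closure is immediate from the diamond laws. Conversely, if sets $Z_v$
  are closed under the rules, then $\dia{v}Z_{v^+}\subseteq Z_v$ by
  induction on $v$. So $q_v\subseteq Z_v$ by induction on the length of
  $c_v$.

  A \emph{type} is a set $\tau$ of these symbols that omits the whole
  term $g$ and is closed under all rules but the last. Here ``has no
  $v_1$-output'' is read as $v_1\notin\tau$. A set $B$ of types is
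  \emph{$x$-admissible} for $\tau$ if, for every occurrence
  $u\notin\tau$ of $x$, some member of $B$ omits $u^+$. For sequential
  $x$ we also require $B$ to be a singleton. The rules can be run on any
  set $W$ of types, with the admissible subsets of $W$ as outputs. They
  derive at $\tau$ only members of $\tau$. Call $W$ \emph{coherent} if
  they derive all members, for each $\tau\in W$.

  The types realised in a model of $H$ form a coherent set. Indeed, the
  types of a generating output form an admissible set, so derivations in
  the model project to derivations on types. Conversely, let $W$ be
  coherent and generate a valuation on $W$ from the admissible sets. By
  induction on the nesting of $a$, from the inside out, $v$ holds at
  $\tau$ exactly if $v\in\tau$. So $e$ is $H$-satisfiable if and only if
  some coherent set has a type $\tau_0$ that contains $e$.

  The rules can be run in time polynomial in $|W|$ and the input. For
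  non-sequential $x$, admissibility is upward closed, so only the
  largest candidate for $B$ needs testing. Derivability is isotone in
  $W$. We therefore find the greatest coherent set by starting from all
  types and repeatedly deleting those with an underivable member. This
  takes exponential time.

  Finally suppose that no variable is sequential, and let $W\ni\tau_0$
  be coherent. For each pair $(v,u)$ of symbols consider the types in
  $W$ that contain $v$ and omit $u$. If there are any, choose one,
  $\tau_{v,u}$, at which $v$ is derived at the earliest stage. Let $W'$
  consist of these types and $\tau_0$. We show by induction on stages
  that whatever is derived in $W$ at some $\tau\in W'$ is derivable in
  $W'$. Only the last rule needs attention. If it derives an occurrence
  $v$ of $x$ from a set $B$, replace $B$ by
  \[
    \{\tau_{v^+,u^+}\mid u\notin\tau\text{ is an occurrence of }x\}.
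  \]
  These types exist because $B$ is admissible. They form an admissible
  set, and $v^+$ was derived at each of them at an earlier stage. So
  $W'$ is a coherent set of quadratic size, which can be guessed and
  checked.
\end{proof}

\begin{theorem}\label{T:complexity}
  Deciding whether $s\le t$ holds in all models of $H$ is
  EXPTIME-complete. Without sequential variables it is PSPACE-complete.
  Both lower bounds hold when $g$ is $0$.
\end{theorem}
\begin{proof}
  By separability of $\UC(X)$, we may replace $s$ and $t$ by $s\,d(z)$
  and $t\,d(z)$ for a fresh $z$, and then decide $s\iota\le t\iota$.

  Let $K$ be the algebra of terms modulo equality in all models of $H$.
  It is an acd-algebra, because the axioms are quasi-equations, and its
  canonical valuation satisfies $H$. A term is nonzero in $K$ precisely
  if it is $H$-satisfiable. If $\so$ is not, the answer is positive.
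  Otherwise statement (3) of Proposition~\ref{P:criterion} means
  validity in all models of $H$. It therefore implies (1), and we need
  only check (2).

  An atom is an $H$-satisfiable product that contains each member of
  $\Phi$ or its complement. In a step, the set $A$ is specified by a
  member of $\Phi$ or by an atom. So atoms and steps have descriptions
  of polynomial length. Satisfiability queries of polynomial length
  decide whether a description denotes an atom or a step, whether
  $A\subseteq|r|$, and whether $|d(s)|\subseteq|d(t)|$.

  Convert $\partial s$ and $\partial t$ into nondeterministic automata
  of linear size, in which tests are empty moves guarded by the current
  atom. Guess a path step by step. Store only the current atom and the
  two sets of reachable states, and accept if the first automaton
  accepts and the second does not. This detects
  $P(\partial s)\not\subseteq P(\partial t)$ in nondeterministic
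  polynomial space, apart from the queries. Savitch's theorem and
  Lemma~\ref{L:sat} give both upper bounds.

  For the first lower bound, $\PDL$ validity is
  EXPTIME-hard~\cite{FL}. Translate atomic programs into sequential
  variables, atomic propositions into domains of further variables,
  negation into $a$, and diamonds into diamonds. By Lemma~\ref{L:obs}
  and the star law for diamonds, this preserves truth sets.

  For the second, inclusion of regular expressions is
  PSPACE-hard~\cite{SM} and coincides with inclusion under all
  relational interpretations. Replace each letter $x$ by $[x]$, zero by
  $\po$, one by $\iota$, and star by $\circledast$. By
  Lemma~\ref{L:ka}(2), this is a reduction to our problem.
\end{proof}

\section{Conclusion}

Union-closed multirelations stand to associative concurrent dynamic
algebras much as relations stand to Kleene and dynamic algebras. Their
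equations follow from finitely many axioms, are determined by finite
models, and can be decided in polynomial space. Through
Proposition~\ref{P:hom}, these results also describe which programs have
the same union closure in Peleg's original semantics. They do not
describe equality in $M(X)$ itself.

We have not settled whether the axioms of acd-algebras are complete with
neither meets nor separability. Theorem~\ref{T:down} shows that they are
for down-closures, and Example~\ref{E:meet} is a natural test case for
the general question. We also make no claim about equations in which
meets occur. Further questions concern the operations studied
in~\cite{Taming,FGS} and the box modality of~\cite{Goldblatt}.

\appendix

\section*{Appendix 1: Axioms of Associative Concurrent Dynamic Algebras}

In an acd-algebra, $(K,+,0)$ and $(K,\|,\po)$ are commutative idempotent
monoids, $(K,\cdot,\so)$ is a monoid, and $x\le y$ means $x+y=y$. With
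$d(x)=a(a(x))$, the remaining axioms are
\begin{align*}
  x\|(y+z)&=x\|y+x\|z, & x\|0&=0,\\
  (x+y)z&=xz+yz, & 0x&=0,\\
  (x\|y)z&=xz\|yz, & \po x&=\po,\\
  xy+xz&\le x(y+z), & x(y\|z)&\le xy\|xz,\\
  a(x)x&=0, & a(xy)&=a(x\,d(y)),\\
  a(x)+d(x)&=\so, & a(x)(y+z)&=a(x)y+a(x)z,\\
  a(x\|y)&=a(x)+a(y), & a(x)\|a(y)&=a(x)a(y),\\
  x\po&=d(x)\po, & \so+xx^\ast&\le x^\ast
\end{align*}
and $z+xy\le y\Rightarrow x^\ast z\le y$. For acd-lattices, add the
equations which say that $(K,+,\sqcap)$ is a lattice.

\section*{Appendix 2: Proofs}

\begin{proof}[Proof of Lemma~\ref{L:obs}]
  A nonempty union lies in $Q$ precisely if each of its members does.
  Hence $R$ and $\cl R$ have the same diamonds and derivatives. These
  determine $\cl R$, because $(m,A)\in\cl R$ holds precisely if
  $m\in\dia{R}A$ and $(m,n)\in D(R,A)$ for all $n\in A$. This proves
  (1). Parts (2) and (4) follow from the definitions. For (3), an output
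  $\bigcup_{n\in B}f(n)$ lies in $Q$ precisely if every $f(n)$ does.
  Such an $f$ can be chosen precisely if $B\subseteq\dia{S}Q$. In that
  case one value $f(n)\subseteq Q$ may be prescribed freely among the
  outputs of $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:hom}]
  Closure is clear for the constants, $\|$ and $a$. Let $R,S$ be
  union-closed, and take a nonempty family of outputs of $m$ under
  $R\cdot S$, with witnesses $B_i$ and $f_i$. Its union is witnessed by
  $B=\bigcup_iB_i$ and $f(n)=\bigcup\{f_i(n)\mid n\in B_i\}$.

  By Lemma~\ref{L:obs}, the kernel of $\cl$ is compatible with $\cdot$,
  $\|$, $a$ and arbitrary unions. This gives (1) for all operations
  except the star. By Lemma~\ref{L:obs}(3), $(R\cdot S)\cdot T$ and
  $R\cdot(S\cdot T)$ have the same diamonds and derivatives. Composition
  in $M(X)$ preserves unions in its first argument. These two facts give
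  (2).

  Let $R\in M(X)$ and $S\in\UC(X)$, and let $Y_\xi$ be the transfinite
  approximants of the star of $R$ in $M(X)$. By what has been shown,
  $Z_\xi=\cl(Y_\xi)\cdot S$ satisfies $Z_0=\emptyset$ and
  $Z_{\xi+1}=S+\cl(R)\cdot Z_\xi$, and it is the join of its
  predecessors at limit ordinals. So $\cl(R^\ast)\cdot S$ is the least
  fixpoint of $Y\mapsto S+\cl(R)\cdot Y$ in $\UC(X)$. This proves (3).
  For $S=\so$ it shows that $\cl(R^\ast)$ depends only on $\cl R$, which
  completes (1).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:basic}]
  First, $x\|y\le(x+y)\|(x+y)=x+y$. Second, $d(px\|y)\le p$ gives
  $p(px\|y)=px\|y$, and $d(a(p)x\|y)\le a(p)$ gives
  $p(a(p)x\|y)=0$. Add these two equations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sound}]
  The equational axioms of ap-bi-Kleene algebras hold in
  $M(X)$~\cite{FS}, hence in its image $\UC(X)$. Associativity and star
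  induction are part of Proposition~\ref{P:hom}. Idempotence of $\|$ is
  closure under binary unions. The two sides of $(x\|y)z=xz\|yz$ have
  the same diamonds and derivatives. For $x(y\|z)\le xy\|xz$, split each
  value of the choice function into an output of $y$ and one of $z$. The
  laws for $\po$ follow from the definition of composition. Meets are
  intersections.

  For separability, let $(m,A)\in R$ and use the test $A$. Then
  $(m,A)\in R\cdot A\cdot\iota\subseteq S\cdot A\cdot\iota$. So $m$ has
  an $S$-output $B$ with $A\subseteq B\subseteq A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:ka}]
  (1) Since $\iota\iota=\iota$, we have $y\in K^\circ$ precisely if
  $\po\le y$ and $y\iota=y$. This set contains $\po$ and $\iota$ and is
  closed under the three operations. Let $x,y,z\in K^\circ$. Then
  $\iota y=y+\po=y$, $\po y=\po$ and $y\po=d(y)\po=\po$. From
  $y=y\|\po\le y\|z$, its symmetric version and Lemma~\ref{L:basic} we
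  get $y+z=y\|z$. Hence
  \[
    x(y+z)\le xy\|xz\le xy+xz,
  \]
  and $K^\circ$ is an idempotent semiring. Finally,
  $\iota+yy^\circledast=(\so+yy^\ast)\iota\le y^\circledast$, and
  $yz\le z$ implies $y^\circledast z=y^\ast z\le z$.

  (2) The outputs of $m$ under $[R]$ are all subsets of
  $\{n\mid(m,n)\in D(R,X)\}$. So the map is an order isomorphism, and it
  sends $[R\cdot Q]$ to $D(R\cdot Q,X)=D(R,Q)$. It sends $\iota$ to the
  identity. It preserves composition by Lemma~\ref{L:obs}(3), since
  $\dia{S}X=X$ for all $S\in\UC(X)^\circ$. It preserves the star, which
  is a least pre-fixpoint on both sides.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:chain}]
  For all $x$ and $y$ we have $[x][y]=\po+x\iota[y]=\po+x[y]$, and
  $d(y)[y]=y\po+y\iota=y\iota$.

  (1) Additivity is clear, and $[p][y]=\po+p\po+py\iota=[py]$.

  (2) $[x\,d(y)][y]=\po+x\,d(y)[y]=\po+xy\iota=[xy]$.

  (3) Put $u=(x\|y)\iota=x\iota\|y\iota$. Since
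  $x\iota\ge x\po=d(x)\po$, Lemma~\ref{L:basic} gives
  $u\ge d(x)y\iota$. Symmetrically, $u\ge d(y)x\iota$. Conversely,
  \[
    u=d(x)d(y)u\le d(x)d(y)(x\iota+y\iota)\le d(y)x\iota+d(x)y\iota.
  \]
  Add $\po$ and use (1).

  (4) Put $w=[xq]^\circledast[p]=[xq]^\ast[p]$. Star unfolding, (1) and
  (2) give $[p]+[xq][x^\ast p]\le[x^\ast p]$. Hence $w\le[x^\ast p]$.
  For the converse, $p\le q$ and $p\iota\le w$ give $p\iota\le qw$.
  Since $d(xq)\le q$ and $xq\le[xq]$,
  \[
    xqw=qxqw\le q[xq]w\le qw.
  \]
  By star induction, $x^\ast p\iota\le qw\le w$. As $\po\le w$, it
  follows that $[x^\ast p]\le w$.
\end{proof}

\end{document}
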